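# Martingale entropy solutions of the stochastic isentropic Euler equations without power-law asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global martingale solutions of the one-dimensional stochastic isentropic Euler equations for pressure laws that need not be asymptotic to a power, either at the vacuum or at infinity. The initial energy need only be finite almost surely. The solutions satisfy the local energy inequality, and families of them with tight initial energies are compact in law. The proof represents weak entropies by a telegraph process and gives a reduction of Young measures that uses no expansion of the entropy kernel.

## 1. Introduction

We study
$$d\rho+\partial_x m\,dt=0,\qquad dm+\partial_x(\rho u^2+P(\rho))\,dt=\rho\,G(x,U)\,dW,\qquad x\in\mathbb R. \tag{1.1}$$
Here $U=(\rho,m)$, $m=\rho u$, and $W$ is a cylindrical Wiener process on $\ell^2$. We write $F(U)$ for the flux and $\mathbb H=\{\rho>0\}$. States lie in $\mathbb H\cup\{0\}$, and expressions with a factor $\rho$ or $P$ are zero at the vacuum. Put
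$$c=\sqrt{P'},\qquad k=\int_0^\rho\frac{c(r)}r\,dr,\qquad e=\int_0^\rho\frac{P(r)}{r^2}\,dr,\qquad \eta_E=\tfrac12\rho u^2+\rho e .$$

Fix a far-field state $\bar U=(\bar\rho,0)$ with $\bar\rho\ge0$. Let $\eta_*$ be $\eta_E$ minus its tangent plane at $\bar U$, with $\eta_*=\eta_E$ if $\bar\rho=0$. Let $\mathcal E(U)=\int_{\mathbb R}\eta_*(U)\,dx$. The weak entropy pair generated by $\psi$ is denoted $(\eta^\psi,q^\psi)$; see Section 2. The energy corresponds to $\psi=s^2/2$.

### Previous results

For power laws, Berthelin and Vovelle [BV] constructed martingale solutions on the torus under high moment assumptions. Dai et al. [DKT] constructed bounded solutions of a damped problem.

The best result for general pressures is due to Chen, Huang and Wang [CHW]. They assume that $P\in C^4$ is strictly hyperbolic and genuinely nonlinear, and that
$$P=\kappa_1\rho^{\gamma_1}(1+O(\rho^{\gamma_1-1}))\ \text{ at }0,\qquad P=\kappa_2\rho^{\gamma_2}(1+O(\rho^{-\flat}))\ \text{ at }\infty,\qquad 1<\gamma_2\le\gamma_1<3, \tag{1.2}$$
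with $\flat>0$ and corresponding bounds on four derivatives. They prove the following.

* If $\mathcal E(U_0)$ has six moments, a martingale solution exists. It satisfies entropy inequalities for convex $\psi=o(|s|^{2-\delta})$ with $\delta>\frac32(1-1/\gamma_2)$. This excludes the energy (their Theorems 2.1 and 2.3).
* The local energy inequality and compactness of solutions hold if $\gamma_2<2$ and a higher-order energy, containing $\int\rho_0u_0^4$, is finite (their Theorems 2.2 and 2.4).
* For exact power laws, the energy inequality holds without the higher-order energy. Their compactness theorem still requires it.

The deterministic theory for power laws is in [D, DCL, LPT, LPS, LW, CP]. Chen and LeFloch [CL] treated general laws with a power expansion at the vacuum. The finite-energy results [SS, CHL, CCC] build on their expansion of the entropy kernel.

### New results

Define the local adiabatic exponent $\gamma(\rho)=1+\rho P''/P'$. We assume:

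* **(P1)** $P\in C^3(0,\infty)$, $P(0+)=0$, $P'>0$ and $2P'+\rho P''>0$.
* **(P2)** $1<\liminf_{\rho\to0}\gamma\le\limsup_{\rho\to0}\gamma<3$, and $\rho\gamma'$ is bounded near $0$.
* **(P3)** $\liminf_{\rho\to\infty}c>0$ and $\limsup_{\rho\to\infty}\gamma/c<\infty$.

Put
$$V=|u|+\sqrt e,\qquad Q=\rho|u|^3+\rho PV,\qquad \Omega_L=[0,L]\times[-L,L],$$
$$N_L(U)=\sup_{t\le L}\int_{-L}^L\eta_E(U(t))\,dx+\iint_{\Omega_L}Q(U).$$
On the noise we assume:

* **(G)** $G:\mathbb R\times\mathbb H\to\ell^2$ is Borel in $x$ and continuous in $U$. For some $C_0$ and some $0\le n_0\in L^1(\mathbb R)$,
$$|G|\le C_0(1+V),\qquad \rho|G|^2\le n_0(x)+C_0\eta_*(U).$$

**Definition.** A *martingale entropy solution* consists of a stochastic basis with the usual conditions, a Wiener process $W$, and an adapted process $U$ with the following properties. The paths of $U$ are weakly continuous in $L^1_{\rm loc}(\mathbb R)$, and $N_L(U)<\infty$ a.s. for all $L$. For every convex $\psi\in C^2$ with $\psi\le C(1+s^2)$ and every $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$, almost surely
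$$\int\eta^\psi(U(0))\varphi(0)+\iint(\eta^\psi\varphi_t+q^\psi\varphi_x)+\int_0^\infty\!\!\int\varphi\,\eta^{\psi'}G\,dx\,dW+\frac12\iint\varphi\,\eta^{\psi''}|G|^2\ge0. \tag{1.3}$$

Here $\eta^{\psi'}=\rho\,\partial_m\eta^\psi$ and $\eta^{\psi''}=\rho^2\partial_m^2\eta^\psi$. The last term lies in $[0,\infty]$ and is finite if $\psi''$ is bounded. The choices $\psi=\pm1,\pm s$ give (1.1), and $\psi=s^2/2$ gives the local energy inequality.

All three theorems assume (P1)–(P3). The first two also assume (G).

**Theorem A (existence).** Every Borel probability measure on $L^1_{\rm loc}(\mathbb R)^2$ concentrated on $\{\mathcal E<\infty\}$ is the initial law of a martingale entropy solution such that, for all $p,L\ge1$,
$$\mathbb E\Big[\Big(\sup_{t\le L}\mathcal E(U(t))+\Big(\iint_{\Omega_L}Q(U)\Big)^{1/2}\Big)^p\ \Big|\ \mathcal E(U(0))\Big]\le C_{p,L}\big(1+\mathcal E(U(0))\big)^p. \tag{1.4}$$
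The constant does not depend on the initial law.

**Theorem B (compactness).** Let $U^n$ be martingale entropy solutions with $N_L(U^n)$ bounded in probability for each $L$. Then a subsequence converges in law in
$$C([0,\infty);H^{-3}_{\rm loc})\cap L^1_{\rm loc}([0,\infty)\times\mathbb R).$$
The limit satisfies the definition, with (1.3) for $\varphi$ vanishing at $t=0$. If $U^n(0)$ is tight in $L^1_{\rm loc}$, then (1.3) holds for all $\varphi$.

By (1.4), Theorem B applies to the solutions of Theorem A whenever their initial energies are bounded in probability.

Let $\mathcal S$ be the Schwartz space, and write $B(\psi_1,\psi_2)=\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}$.

**Theorem C (reduction of Young measures).** Let $\nu$ be a measure on $\mathbb H$ of mass at most one with $\int Q\,d\nu<\infty$, and write $\bar f=\int f\,d\nu$. Suppose that
$$\overline{B(\psi_1,\psi_2)}=\overline{\eta^{\psi_1}}\;\overline{q^{\psi_2}}-\overline{\eta^{\psi_2}}\;\overline{q^{\psi_1}}\qquad\text{for all }\psi_1,\psi_2\in\mathcal S. \tag{1.5}$$
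Then $\nu$ is zero or a unit point mass.

The laws (1.2) satisfy (P1)–(P3), and the noises in [CHW, Hypothesis 3.1] satisfy (G). So Theorem A contains [CHW, Theorems 2.1 and 2.3]. The improvements are these.

1. **No asymptotic exponent is needed at either end.** For example, $\gamma(\rho)=2+\frac12\sin\log\rho$ is allowed. So are $P=\rho^2\exp(\rho)$, the asymptotically isothermal laws of [SS], and $P=\rho^{\gamma_1}+\rho^{\gamma_2}$ with $1<\gamma_1<3$ and any $\gamma_2>\gamma_1$. To our knowledge, the theorems are new in this generality even for $G=0$.
2. **The energy inequality and compactness** need neither a higher-order energy nor $\gamma_2<2$.
3. **No moment** of the initial energy is needed.
4. **The density is more integrable.** For the laws (1.2) we obtain $\rho\in L_{\rm loc}^{(3\gamma_2+1)/2}$, compared with $L_{\rm loc}^{\gamma_2+1}$ for finite-energy data in [CHW].

We do not treat superquadratic $\psi$, or exponents $\ge3$ at the vacuum.

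## 2. Weak entropies and the telegraph process

Use $(k,u)$ as coordinates on $\mathbb H$, with Riemann invariants $w=u+k$ and $z=u-k$. Put
$$A=\rho c,\qquad b=\frac{A_k}{2A}=\frac{\gamma+1}{4c}>0 .$$
Then
$$P_k=A,\qquad e_k=\frac PA,\qquad c_k=\frac{\rho c'}c=\frac{\gamma-1}2,\qquad b_k=\frac{2\rho\gamma'-\gamma^2+1}{8c^2}.$$
By (P2), $k$ and $e$ are finite, and there is $\kappa\in(0,\frac12]$ such that on each interval $0<k\le K$,
$$c\asymp k,\qquad b\le C/k,\qquad |b_k|\le C/k^2,\qquad \rho\le Ck^{1+2\kappa},\qquad \sqrt A\le Ck^{1+\kappa}. \tag{2.1}$$
By (P3), $k$ and $e$ tend to infinity with $\rho$. Using $A_k=2bP_k$, we also get
$$b\le C,\qquad \rho+A+e\le CP\qquad\text{for }k\ge\tfrac12. \tag{2.2}$$

We adapt Kac's solution of the telegraph equation [K]. Let $\sigma_k\in\{\pm1\}$ change sign at the points of a Poisson process on $(0,\infty)$ of intensity $b(k)\,dk$, with $\sigma_1$ an independent fair sign. Let $X_k=\int_0^k\sigma_l\,dl$. Since $\int_0b=\infty$, we have $|X_k|<k$ a.s. With $\mathsf E$ denoting expectation for this auxiliary process, define
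$$h^\pm(k,u)=\mathsf E[\psi(u+X_k)\mid\sigma_k=\pm1],\qquad h=\frac{h^++h^-}2,\qquad g=A\,\frac{h^+-h^-}2,$$
$$\eta^\psi=\rho h,\qquad q^\psi=\rho uh+g.$$
We write $h^\psi,g^\psi$ when needed. These functions depend only on the values of $\psi$ in $(z,w)$.

Put $\alpha=\sqrt A\,h^+$ and $\beta=\sqrt A\,h^-$. The probability of no sign change in $(l,k)$ is $(A(l)/A(k))^{1/2}$. Conditioning on the last sign change gives
$$\alpha(k,u)=\alpha(k_0,w-k_0)+\int_{k_0}^kb(l)\,\beta(l,w-l)\,dl,$$
and the symmetric formula for $\beta$. Hence for $\psi\in C^2$ these functions are $C^2$, and
$$(\partial_k-\partial_u)\alpha=b\beta,\qquad(\partial_k+\partial_u)\beta=b\alpha. \tag{2.3}$$
Equivalently, $(\partial_k\mp\partial_u)h^\pm=b(h^\mp-h^\pm)$, or
$$g_k=Ah_u,\qquad g_u=Ah_k .$$
The last two equations say that $(\eta^\psi,q^\psi)$ is an entropy pair. It is the usual weak pair, since $\eta^\psi\to0$ and $\partial_\rho\eta^\psi\to\psi(u)$ as $\rho\to0$ at fixed $u$. We also have
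$$g^\psi=\int_0^kA\,h^{\psi'}\,dl,\qquad B(\psi_1,\psi_2)=\rho(h_1g_2-h_2g_1)=\frac\rho2(\beta_1\alpha_2-\alpha_1\beta_2). \tag{2.4}$$
The functions $\psi=1,\ s,\ s^2/2$ generate $\rho,\ m,\ \eta_E$ with their usual fluxes. In particular $\mathsf EX_k^2=2e$.

With $v=1/\rho$, the Hessian form of $\rho h$ in $(\rho,m)$ equals $\rho$ times that of $h$ in $(v,u)$. Since $dk=-A\,dv$, $h_{vv}=A^2h_{uu}$ and $h_{vu}=-g_{uu}$,
$$\nabla^2\eta^\psi(dU,dU)=\frac\rho2\big(h^+_{uu}\,dw^2+h^-_{uu}\,dz^2\big). \tag{2.5}$$
Thus every convex $\psi$ generates a convex entropy.

The definitions, (2.2) and (2.4) give the following bounds.

* If $|\psi'|\le C(1+|s|)$, then
$$|\eta^\psi|+|\eta^{\psi'}G|\le C(\rho+\eta_E),\qquad |q^\psi|\le C\rho|u|(1+V^2)+CP(1+V)\le C(1+Q). \tag{2.6}$$
* If $\psi$ is Lipschitz, then
$$|\eta^\psi|+|\eta^{\psi'}G|\le C\rho(1+V),\qquad|q^\psi|\le C(\rho+\eta_E+P). \tag{2.7}$$
* If $\psi,\psi_1,\psi_2\in\mathcal S$, then, writing $u=(u+X_k)-X_k$,
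$$|\eta^\psi|\le C\rho,\qquad|q^\psi|\le C\Pi(\rho),\qquad|B|\le C\rho P,\qquad \Pi:=\rho(1+\sqrt e)+P. \tag{2.8}$$

The constants in (2.8) are controlled by Schwartz seminorms. Note also that $\rho\Pi\le C(1+Q)$, and that for every $\delta>0$
$$\rho(1+V)\le\delta\eta_E+C_\delta. \tag{2.9}$$

**Lemma 2.1.** Let $\psi_0(s)=\int_0^s\sqrt{1+y^2}\,dy$. Then
$$g^{\psi_0}\ge\tfrac15PV,\qquad q^{\psi_0}\ge\tfrac12\rho|u|^3+\tfrac15PV.$$

*Proof.* Apply $Ah_k=\int_0^kAh^{\psi''}$ to $\psi=s^4$ at $u=0$. This gives
$$A\,\partial_k\mathsf EX_k^4\le24eP=24Aee_k,$$
so $\mathsf EX_k^4\le12e^2$. Hölder's inequality then gives $\mathsf E|X_k|\ge\sqrt{2e/3}$. Since $X_k$ is symmetric,
$$h^{\psi_0'}\ge\max\big(|u|,\sqrt{2e/3}\big).$$
As $A$ increases, $e=\int P\,dP/A^2\ge P^2/(2A^2)$. This says that $e/P^2$ is nonincreasing, so $\int_0^kA\sqrt e\ge\frac12P\sqrt e$. The first claim follows from (2.4). For the second, note that $uh^{\psi_0}=u\int_0^uh^{\psi_0'}\ge|u|^3/2$. ∎

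## 3. Proof of Theorem C

As in [LPS, CL], we use a consequence of (1.5) involving three entropies. We take them to be generated by one bump and two wave packets.

Fix $0\le\phi\in C_c^\infty(-1,1)$ with integral one. Fix a real, even, nonzero $\Psi\in\mathcal S$ with Fourier support in $\frac12\le|\xi|\le1$. For small $\epsilon$ put
$$\psi_1=\phi(\cdot/\epsilon),\qquad\psi_2=A(\epsilon)^{-1/2}\,\Psi(\cdot/\epsilon),\qquad\psi_3=\epsilon\psi_2' .$$
Here $A(\epsilon)$ is the value of $A$ at $k=\epsilon$. Subscripts refer to these three functions, and $B_{ij}=B(\psi_i,\psi_j)$. Norms are taken in $u$. Set
$$\ell_w=|w|+\epsilon,\qquad\omega(y)=(1+|y|)^{-3/2},\qquad\omega_w=\omega(w/\epsilon),\qquad\tau=\min(1,\epsilon/k),$$
and define $\ell_z,\omega_z$ likewise. Since $\omega*\omega\le C\omega$,
$$\int\omega_w\omega_z\,du\le C\epsilon\,\tau^{3/2}. \tag{3.1}$$

### Three lemmas

**Lemma 3.1.** Let $\psi\in\mathcal S$ and $0<k_0\le k$. Put $\vartheta(k)=(A(k_0)/A(k))^{1/2}$ and $M=\max_\pm\|h^\pm(k_0)\|_1$. Then $\|h^\pm(k)\|_1\le M$, and
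$$\big|h^\pm(k,u)-\vartheta(k)\,h^\pm(k_0,u\pm(k-k_0))\big|\le M\sup_{[k_0,k]}b .$$

*Proof.* By the Markov property,
$$h^\pm(k,u)=\mathsf E\big[h^{\sigma_{k_0}}(k_0,u+X_k-X_{k_0})\mid\sigma_k=\pm1\big].$$
This gives the $L^1$ bound. Now split the expectation according to the number of sign changes in $(k_0,k)$. No change gives the subtracted term. Exactly one change gives
$$h^\pm_{(1)}(k,u)=\vartheta(k)\int_{k_0}^kb(l)\,h^\mp\big(k_0,u\pm(k+k_0-2l)\big)\,dl, \tag{3.2}$$
which is bounded by $\frac12\vartheta(k)M\sup b$. For two or more changes, condition on the position $l$ of the second. This part is bounded by
$$\int_{k_0}^kb(l)\max_\pm\|h_{(1)}^\pm(l)\|_\infty\,dl\le\tfrac12M\sup b,$$
because $\int b\vartheta\le1$. ∎

**Lemma 3.2 (the bump).** For $k\le K$, with $C=C(K)$,
$$0\le\alpha_1,\beta_1\le C\epsilon k^\kappa,\qquad \alpha_1\le C\epsilon\,\ell_w^\kappa,\qquad\beta_1\le C\epsilon\,\ell_w^{1+\kappa}/k .$$
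The same bounds hold after exchanging $\alpha$ with $\beta$ and $w$ with $z$.

*Proof.* We have $\|h_1^\pm\|_1=\epsilon$. Lemma 3.1 with $k_0=k/2$, together with (2.1), gives
$$\|\alpha_1(k)\|_\infty\le\|\alpha_1(k/2)\|_\infty+C\epsilon k^\kappa,$$
and likewise for $\beta_1$. Both functions tend to zero uniformly as $k\to0$, so iteration proves the first bound. It implies the other two when $\ell_w\ge k$.

Let $\ell_w\le k$. Since $\beta_1=0$ where $w\le-\epsilon$, we can integrate (2.3) at constant $z$ from height $k-\ell_w/2$ to get
$$\beta_1\le C\,\frac{\ell_w}k\,\sup\alpha_1 . \tag{3.3}$$
The supremum is over a segment whose points satisfy $k'\le k$ and $\ell_{w'}\le2\ell_w$. Hence $\beta_1\le C\epsilon\ell_wk^{\kappa-1}$. Integrating (2.3) at constant $w$ from height $\ell_w$ now gives
$$\alpha_1\le C\epsilon\ell_w^\kappa+C\epsilon\ell_w\int_{\ell_w}^\infty l^{\kappa-2}\,dl\le C\epsilon\ell_w^\kappa .$$
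Inserting this in (3.3) gives the last bound. The exchanged bounds are symmetric. ∎

For a packet $\psi_i$, $i=2,3$, put $f=(\alpha_i+\beta_i)/2$. It has Fourier support in $\frac1{2\epsilon}\le|\xi|\le\frac1\epsilon$, so it has a Schwartz primitive $\tilde f$ in $u$. Moreover $\tilde f=f*\chi(\cdot/\epsilon)$ for a fixed $\chi\in\mathcal S$. Define
$$p_+=\alpha_i+b\tilde f,\qquad p_-=\beta_i-b\tilde f .$$
By (2.3), $\tilde f_k=\frac12(\alpha_i-\beta_i)+b\tilde f$. Therefore
$$(\partial_k\mp\partial_u)p_\pm=\pm(b_k+b^2)\tilde f,\qquad f=\tfrac12(p_++p_-). \tag{3.4}$$

**Lemma 3.3 (the packets).** For each $K$ there are $t_0,C$ such that, for small $\epsilon$, $i=2,3$ and $k\le K$,
$$|\alpha_i|\le C(\omega_w+\tau\omega_z),\qquad|\beta_i|\le C(\omega_z+\tau\omega_w).$$
For $t_0\epsilon\le k\le K$ we also have
$$|p_+|\le C\omega_w,\qquad|p_-|\le C\omega_z,\qquad|\tilde f|\le C\epsilon(\omega_w+\omega_z),$$
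and, when $i=2$, $\|p_+\|_2^2=\|p_-\|_2^2\ge\epsilon/C$.

*Proof.* Let $t_0\ge1$. By (2.1), $A(t_0\epsilon)\le C(t_0)A(\epsilon)$. Since $|X_k|\le k$,
$$|\alpha_i|+|\beta_i|+|\tilde f|/\epsilon\le C(t_0)\min(\omega_w,\omega_z)\qquad\text{for }k\le t_0\epsilon .$$

Let $N$ be the supremum of $|p_+|/\omega_w+|p_-|/\omega_z$ over $t_0\epsilon\le k\le K$ and $u\in\mathbb R$. It is finite, and $|\tilde f|\le C\epsilon N(\omega_w+\omega_z)$ in this range. Integrate (3.4) at constant $w$ and substitute $l=\epsilon t$:
$$|p_+|\le C(t_0)\omega_w+CN\int_{t_0}^\infty\frac{\omega(w/\epsilon)+\omega(w/\epsilon-2t)}{t^2}\,dt\le\big(C(t_0)+CNt_0^{-1/2}\big)\omega_w .$$
We used $t^{-2}\le Ct_0^{-1/2}\omega(2t)$ and $\omega*\omega\le C\omega$. The estimate for $p_-$ is symmetric. The constant multiplying $N$ does not depend on $t_0$, so a large $t_0$ gives $N\le C$. All the upper bounds follow.

Let $i=2$. Since $\Psi$ is even, $p_-(k,u)=p_+(k,-u)$. At $k=\epsilon$,
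$$\hat f(\xi)=\epsilon\hat\Psi(\epsilon\xi)\,\mathsf E\cos(\xi X_\epsilon),$$
and the expectation is at least $\cos1$ on the support. Thus $y=\|p_+\|_2^2+\|p_-\|_2^2\ge2\|f\|_2^2$ is at least $\epsilon/C$ at $k=\epsilon$. By (3.4) and $\|\tilde f\|_2\le2\epsilon\|f\|_2$, we have $|y_k|\le C\epsilon k^{-2}y$. Gronwall's inequality finishes the proof. ∎

### Step 1: bounds on all of $\mathbb H$

We claim that, for $i=2,3$ and all $k>0$,
$$\epsilon^{-1}\|\eta_i\|_1+\epsilon^{-2}\|B_{23}\|_1+\epsilon^{-2}\|B_{1i}\|_\infty\le C(1+\rho P), \tag{3.5}$$
and that $\epsilon^{-2}\|B_{1i}\|_\infty\to0$ for each fixed $k$.

Let $k\le K$. Since $1+\kappa\le\frac32$, Lemmas 3.2 and 3.3 give
$$|\beta_1\alpha_i|\le C\epsilon\frac{\ell_w^{1+\kappa}}k\,\omega_w+C\epsilon\,\ell_z^\kappa\,\frac\epsilon k\,\omega_z\le\frac{C\epsilon^{2+\kappa}}k .$$
The same holds for $\alpha_1\beta_i$. Using (2.4) and (3.1), we obtain
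$$\|B_{1i}\|_\infty\le C\epsilon^{2+\kappa}\rho/k,\qquad\|B_{23}\|_1\le C\epsilon^2\rho/k,\qquad\|\eta_i\|_1\le C\epsilon\rho/\sqrt A .$$
Both $\rho/k$ and $\rho/\sqrt A$ are bounded by (2.1). This proves the convergence for fixed $k$, and (3.5) for $k\le1$.

For $k\ge1$, apply Lemma 3.1 with $k_0=1$ and use (2.2):
$$|h_i^+|\le C(\omega_w+\epsilon),\qquad|h_i^-|\le C(\omega_z+\epsilon),\qquad\|h_i^\pm\|_1\le C\epsilon,\qquad h_1^\pm\le C\epsilon .$$
The last bound holds for all $k\ge\frac12$. When $\ell_w\le1$, integrate $(\partial_k+\partial_u)h_1^-\le bh_1^+\le C\epsilon$ as in (3.3). In all cases we get $h_1^-\le C\epsilon\min(1,\ell_w)$, and symmetrically $h_1^+\le C\epsilon\min(1,\ell_z)$. Hence
$$|h_1^\mp h_i^\pm|\le C\epsilon^2,\qquad\|h_2^\mp h_3^\pm\|_1\le C\epsilon^2 .$$
Since $\rho A\le C\rho P$ for $k\ge1$, (3.5) follows.

### Step 2: the sign of $B_{23}$

A superscript $s$ means that every $\psi_j$ is replaced by $\psi_j(\cdot-s)$. This replaces $u$ by $u-s$ in $\eta_j$ and $B_{ij}$.

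Fix $U\in\mathbb H$ and $0\le\varphi\in C_c^\infty(\mathbb R)$. Let $f$ and $p_\pm$ belong to $\psi_2$. Substituting in (2.4) gives the exact identity
$$B_{23}=\frac{\rho\epsilon}2\,(p_-\partial_up_+-p_+\partial_up_-)+\rho\epsilon b\,\big(\partial_u(\tilde ff)-2f^2\big).$$
Integrate its translate against $\varphi(s)$, and use Lemma 3.3 for both packets. The first term is $O(\epsilon^{5/2})$ by (3.1). The term containing $\partial_u(\tilde ff)$ is $O(\epsilon^3)$ after integration by parts. Finally,
$$\int\varphi(s)f^2(k,u-s)\,ds=\tfrac14\big(\varphi(w)\|p_+\|_2^2+\varphi(z)\|p_-\|_2^2\big)+o(\epsilon).$$
So for some $c(U)>0$,
$$\limsup_{\epsilon\to0}\ \epsilon^{-2}\int\varphi(s)B_{23}^s(U)\,ds\le-c(U)\big(\varphi(w)+\varphi(z)\big). \tag{3.6}$$

### Step 3: no endpoint lies inside another interval

Suppose that $U_0,U_1\in\operatorname{supp}\nu$, and that $s_0\in\{w(U_1),z(U_1)\}$ lies in $(z(U_0),w(U_0))$.

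Choose $k_0>0$ so that $z+3k_0\le s\le w-3k_0$ for all $U$ near $U_0$ and all $s$ near $s_0$. For $\epsilon\le k_0$, the integral (3.2) for $\psi_1^s$ sweeps the whole support of its integrand at height $k_0$. Since $b>0$, this gives $\eta_1^s(U)\ge\epsilon/C$. As $\eta_1^s\ge0$ everywhere, $\overline{\eta_1^s}\ge\epsilon/C$ for $s$ in a neighbourhood of $s_0$.

Take $\varphi\ge0$ supported in that neighbourhood, with $\varphi(s_0)>0$. Relation (1.5) implies
$$\overline{\eta_1^s}\;\overline{B_{23}^s}=\overline{\eta_2^s}\;\overline{B_{13}^s}-\overline{\eta_3^s}\;\overline{B_{12}^s}.$$
By Step 1 and dominated convergence, for $i=2,3$,
$$\int|\overline{\eta_i^s}|\,ds=O(\epsilon),\qquad\sup_s|\overline{B_{1i}^s}|=o(\epsilon^2).$$
Thus $\int\varphi\,\overline{B_{23}^s}\,ds=o(\epsilon^2)$. On the other hand, (3.5), (3.6) and the reverse Fatou lemma give
$$\limsup_{\epsilon\to0}\ \epsilon^{-2}\int\varphi\,\overline{B_{23}^s}\,ds<0,$$
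because $\varphi(w)+\varphi(z)>0$ near $U_1$. This is a contradiction.

### Step 4: conclusion

By Step 3, distinct points of $\operatorname{supp}\nu$ have disjoint intervals $(z,w)$. So the support is countable.

Let $U_0$ be an atom of mass $a>0$. Smooth functions supported in its interval generate pairs that vanish on the rest of the support. For two such functions, (1.5) reads $aB(U_0)=a^2B(U_0)$. Let them converge boundedly to $1$ and $s$ on the open interval. Since $|X_k|<k$ a.s., $B(U_0)\to\rho P\ne0$. Hence $a=1$. ∎

## 4. Compactness

Let $\mathcal C=\{\psi\in C^2:\psi''\text{ is bounded}\}$. Consider adapted processes $U^n$ with weakly continuous paths in $L^1_{\rm loc}$, each with its own Wiener process $W^n$. We call the sequence *admissible* if the following three conditions hold.

**(A1)** For each $L$, $N_L(U^n)$ is bounded in probability.

**(A2)** For each $\psi\in\mathcal C$, almost surely and for a.e. $t$, the entropies of $U^n$ satisfy
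$$\eta^\psi(t)=\eta^\psi(0)-\partial_x\!\int_0^t(q^\psi+r_n^\psi)-\mu_n^\psi([0,t]\times\cdot)+\int_0^t\eta^{\psi'}G_n\,dW^n+\frac12\int_0^t\eta^{\psi''}|G_n|^2 . \tag{4.1}$$
Here $\mu_n^\psi$ is an adapted Radon measure, linear in $\psi$ and nonnegative for convex $\psi$. The coefficients satisfy $|G_n|\le C(1+V)$, and $G_n(x,\cdot)\to G(x,\cdot)$ locally uniformly on $\mathbb H$.

**(A3)** The errors $r_n^\psi$ are adapted. Either they vanish, or $\rho^n\le M_n$ for constants $M_n\ge1$ and $M_n\|r_n^\psi\|_{L^1(\Omega_L)}\to0$ in probability for each $L$.

The sequence in Theorem B is admissible with $r_n^\psi=0$. Indeed, $\int_0^t\eta^{\psi'}G\,dW$ is a continuous $H^{-1}_{\rm loc}$-valued local martingale, by (2.6). So the left side of (1.3) is a.s. a distribution in $\varphi$. For convex $\psi$ it is a nonnegative distribution, hence a measure. Every element of $\mathcal C$ is a difference of two convex elements. Theorem B therefore follows from the next proposition.

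**Proposition 4.1.** The conclusions of Theorem B hold for every admissible sequence.

In place of the div–curl lemma we use an Itô version of the interaction identity of Varadhan and Tartar; see [GP].

Let $U$ satisfy (4.1). Fix $\psi_1,\psi_2\in\mathcal C$, $\zeta\in C_c^\infty(\mathbb R)$ and $T>0$. Dropping the index $n$, put
$$a_i=\zeta\eta^{\psi_i},\qquad f_i=\zeta(q^{\psi_i}+r^{\psi_i}),\qquad\Phi_i=\zeta\eta^{\psi_i'}G,$$
$$\lambda_i=\zeta'(q^{\psi_i}+r^{\psi_i})-\zeta\mu^{\psi_i}+\tfrac12\zeta\eta^{\psi_i''}|G|^2 .$$
Then $da_i+\partial_xf_i\,dt=d\lambda_i+\Phi_i\,dW$. Let $\|\lambda_i\|$ be the total variation on $[0,T]\times\mathbb R$. For a smooth odd function $\mathsf K$, set
$$\Lambda=\max_i\sup_{t\le T}\big(\|a_i\|_1+\|\Phi_i\|_1\big),\qquad\Theta=\max_i\sup_{t\le T}\big(\|\mathsf K*a_i\|_\infty+\|\mathsf K*\Phi_i\|_\infty\big).$$

**Lemma 4.2.** There is a continuous local martingale $M$ with $M_0=0$ and $\langle M\rangle_T\le4T\Lambda^2\Theta^2$ such that
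$$\Big|\int_0^T\!\!\int\big(f_2\;\mathsf K'*a_1-f_1\;\mathsf K'*a_2\big)\Big|\le\Theta\big((2+T)\Lambda+\|\lambda_1\|+\|\lambda_2\|\big)+|M_T| .$$

*Proof.* Use the right-continuous versions of $a_i$ given by (4.1), with the initial data as values at $0-$. On $[0,T)$ these versions and their left limits obey the same bounds $\Lambda$ and $\Theta$.

On compact sets, $\mathsf K(x-y)$ is a rapidly convergent sum of products of smooth functions of $x$ and of $y$. So Itô's product rule applies to $I=\int a_2\,(\mathsf K*a_1)\,dx$. Since $\mathsf K$ is odd,
$$\begin{aligned}dI={}&\int(f_2\,\mathsf K'*a_1-f_1\,\mathsf K'*a_2)\,dx\,dt+\int\Phi_2\cdot(\mathsf K*\Phi_1)\,dx\,dt\\&+\int\mathsf K*a_1(t-)\,d\lambda_2-\int\mathsf K*a_2(t)\,d\lambda_1+\int(\Phi_2\,\mathsf K*a_1-\Phi_1\,\mathsf K*a_2)\,dx\,dW .\end{aligned}$$
The choice of $t-$ in one measure term and $t$ in the other accounts for common jumps. Integrate from $0-$ to $T-$ and use $|I|\le\Lambda\Theta$. ∎

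We will use a standard fact about continuous local martingales starting at zero. If their brackets are bounded in probability, so are their suprema. The same holds for convergence to zero in probability.

### Proof of Proposition 4.1

**Step 1: approximate commutation.** Test (4.1) for $\psi=s^2/2$ with a cutoff. By (2.6) and (A1), $\mu_n^{s^2/2}(\Omega_L)$ is bounded in probability. The same then holds for every $\psi\in\mathcal C$, since
$$|\mu_n^\psi|\le\|\psi''\|_\infty\,\mu_n^{s^2/2}.$$

Let $\psi_1,\psi_2\in\mathcal S$, and let $j_\delta$ be an even nonnegative mollifier supported in $[-\delta,\delta]$. Evaluating at $U^n$, put
$$\Delta_\delta^n=\int_0^T\!\!\int\Big[\zeta^2B(\psi_1,\psi_2)-\zeta q^{\psi_2}\,j_\delta*(\zeta\eta^{\psi_1})+\zeta q^{\psi_1}\,j_\delta*(\zeta\eta^{\psi_2})\Big].$$
We claim that
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \mathbb E\big[1\wedge|\Delta^n_\delta|\big]=0. \tag{4.2}$$

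Apply Lemma 4.2 with $\mathsf K'=j_{\delta'}-j_\delta$, where $\delta'<\delta$. Then $|\mathsf K|\le1_{[-\delta,\delta]}$. By (2.7) and (2.9), $\Theta\le o(1)(1+N_L(U^n))$ as $\delta\to0$, for a fixed large $L$ and uniformly in $n$ and $\delta'$. The variables $\Lambda$ and $\|\lambda_i\|$ are bounded in probability. The terms containing $r$ on the left side vanish as $n\to\infty$, uniformly in $\delta'$, by (A3).

It remains to let $\delta'\to0$ at fixed $n$. Since $\Pi$ is increasing,
$$\Pi(\rho(x))\,\rho(y)\le(\rho\Pi)(x)+(\rho\Pi)(y). \tag{4.3}$$
So by (2.8), the integrands $\zeta q\;j_{\delta'}*(\zeta\eta)$ are bounded by $C(H+j_{\delta'}*H)$, where $H=(1+Q)1_{\operatorname{supp}\zeta}$ is integrable. These majorants converge in $L^1$. Generalized dominated convergence now proves (4.2).

**Step 2: almost sure representation.** Let $\hat{\mathbb H}$ be the one-point compactification of $\mathbb H$, and identify the vacuum with the added point. Consider the following variables.

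* The Young measures $\delta_{U^n(t,x)}$, in the compact metrizable space of Young measures with values in $\hat{\mathbb H}$.
* The processes $U^n$ in $C([0,\infty);H^{-3}_{\rm loc})$.
* The processes $W^n$ in $C([0,\infty);\mathfrak U)$, where $\ell^2\subset\mathfrak U$ is a Hilbert–Schmidt embedding.
* The numbers $N_L(U^n)$, $L\in\mathbb N$.
* The functions $y^n_{\psi,\theta}(t)=\int\theta\,\eta^\psi(U^n(t))\,dx$ in $L^1_{\rm loc}[0,\infty)$. Here $\psi$ and $\theta$ range over countable dense subsets of $\mathcal S$ and $C_c^\infty(\mathbb R)$.
* The data $U^n(0)$ in $L^1_{\rm loc}$, if they are tight.

Call $f\in C(\mathbb H)$ *subcritical* if $f/(1+Q)$ tends to zero at the added point. When the $N_L$ are bounded, $f(U^n)$ is then locally equi-integrable. The function $\rho+\eta_E+P+\rho P$ is subcritical, by (2.2), $e(\infty)=\infty$ and $\rho u^2\le\rho^{1/3}Q^{2/3}$.

All the listed variables are tight. For $U^n$, use (4.1) with $\psi=1$ and $\psi=s$. The values are bounded in $L^1_{\rm loc}$, the flux is subcritical, and the error tends to zero. The martingale term is tight by stopping and Kolmogorov's criterion. Similarly, $y^n_{\psi,\theta}$ is the sum of such a martingale and a function whose $BV$ norm is bounded in probability.

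By Skorokhod's theorem, we may assume along a subsequence that all these variables converge a.s. on one probability space. The auxiliary variables are Borel functions of $U^n$, so they keep their meaning. Let $\nu_{t,x}$, $U$ and $W$ be the limits.

Independence of Wiener increments from the past is preserved by equality of laws and by limits. So $W^n$ and $W$ are Wiener processes for the augmented filtrations of $(U^n,W^n)$ and $(U,W)$.

Almost surely $\sup_nN_L(U^n)<\infty$. By (2.9), $U^n(t)\rightharpoonup U(t)$ in $L^1_{\rm loc}$ for every $t$, and $U$ is weakly continuous. The energy bound passes to $U(t)$ by convexity.

**Step 3: strong convergence.** Write $\bar f(t,x)=\int_{\mathbb H}f\,d\nu_{t,x}$. Almost surely $\bar Q\in L^1_{\rm loc}$, and $f(U^n)\rightharpoonup\bar f$ in $L^1_{\rm loc}$ for all subcritical $f$.

The convergence of the $y^n_{\psi,\theta}$ shows that $j_\delta*(\zeta\eta^\psi(U^n))$ converges boundedly and in measure. Hence $\Delta_\delta^n\to\Delta_\delta$ a.s., where $\Delta_\delta$ is the same expression with barred functions. Integrating (4.3) against $\nu_{t,x}\otimes\nu_{t,y}$ justifies the further limit
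$$\lim_{\delta\to0}\Delta_\delta=\int_0^T\!\!\int\zeta^2\Big[\overline{B(\psi_1,\psi_2)}-\overline{\eta^{\psi_1}}\;\overline{q^{\psi_2}}+\overline{\eta^{\psi_2}}\;\overline{q^{\psi_1}}\Big].$$
By (4.2) this limit is zero a.s. Take countably many $T,\zeta,\psi_1,\psi_2$, and then use (2.8) and density. We find that a.s. $\nu_{t,x}$ satisfies (1.5) for a.e. $(t,x)$.

By Theorem C, $\nu_{t,x}$ is a point mass in $\hat{\mathbb H}$. Where this point lies in $\mathbb H$, $U^n$ converges in measure. Elsewhere $|f(U^n)|\rightharpoonup0$ for every subcritical $f$. Thus, almost surely,
$$f(U^n)\to f(U)\quad\text{in }L^1_{\rm loc}\quad\text{for all subcritical }f. \tag{4.4}$$
In particular $U^n\to U$ in $L^1_{\rm loc}$, and $N_L(U)<\infty$.

**Step 4: entropy inequalities.** First let $\psi\in\mathcal C$ be convex and Lipschitz. Consider the left side of (1.3) for $(U^n,G_n,W^n)$. By (4.1) and (A3), its negative part tends to zero in probability. This remains true on the new space, because its law is determined by the law of $(U^n,W^n)$.

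By (2.7), $\eta^\psi$ and $q^\psi$ are subcritical. The coefficients $\eta^{\psi'}G_n$ and $\eta^{\psi''}|G_n|^2$ converge in measure on $\{\rho>0\}$ and are bounded by $C(\rho+\eta_E)(U^n)$. By (4.4) they converge in $L^1_{\rm loc}$. The stochastic integrands $\int\varphi\,\eta^{\psi'}G_n\,dx$ are also pathwise bounded in $t$ and $n$, so they converge a.s. in $L^2(0,T;\ell^2)$.

We now use [BFH, Lemma 2.6.6]. It states that if Wiener processes converge uniformly and their integrands converge in $L^2(0,T)$, both in probability, then the stochastic integrals converge in $L^2(0,T)$ in probability. Our integrals are constant for large $t$, so their terminal values converge.

If $U^n(0)\to U(0)$ in $L^1_{\rm loc}$, the initial term converges by (2.7), (2.9) and Vitali's theorem. This proves (1.3) for Lipschitz $\psi$.

For general $\psi$ we truncate, as in [CHW, §7]. A convex $\psi\le C(1+s^2)$ satisfies $|\psi'|\le C(1+|s|)$. Let $\psi_j$ agree with $\psi$ near $0$ and satisfy $\psi_j''=\chi_0(s/j)\psi''$, where $0\le\chi_0\le1$ is a cutoff equal to one near $0$. Then $\psi_j\in\mathcal C$ is convex and Lipschitz, $\psi_j''\le\psi''$, and (2.6) holds uniformly in $j$. Dominated convergence, for ordinary and stochastic integrals, gives (1.3) for $\psi$. ∎

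## 5. Proof of Theorem A

Let $U_0$ be $\mathcal F_0$-measurable with the given law, and put $Z=1+\mathcal E(U_0)$. We construct an admissible sequence. As in [BV, CHW], the noise is cut off inside an invariant region.

### Step 1: data and noise

For large $n$ let $R=4n+k(4n)$ and
$$\Gamma=\{\rho\ge0,\ |m|\le\rho(R-k(\rho))\}.$$
This set is compact. It is convex because $\rho k(\rho)$ is convex by (P1). The flux $F$ is Lipschitz on $\Gamma$.

Let $\eta_{*,n}$ and $\mathcal E_n$ denote the energy relative to $\bar U_n=(\bar\rho_n,0)$. If $\bar\rho>0$, take $\bar\rho_n=\bar\rho$. Otherwise take $\bar\rho_n\in(0,1/n)$ so small that $|\eta_{*,n}-\eta_*|\le n^{-2}$ on $\Gamma$. Uniformly in $n$,
$$\rho+\eta_E\le C(1+\eta_{*,n}).$$

Let $d_n=\min(\bar\rho_n,1/n)$. Put $U_0^n=\bar U_n$ for $|x|>n$. For $|x|\le n$ put
$$\rho_0^n=\min\big(n,\max(\rho_0,d_n)\big),\qquad u_0^n=u_0\,1_{\{|u_0|\le n,\ \rho_0\ge d_n\}} .$$
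Then $U_0^n\in\Gamma$, $U_0^n\to U_0$ in $L^1_{\rm loc}$, and $\mathcal E_n(U_0^n)\le Z$.

To define $G_n$, first mollify $G(x,\cdot)$ in $(\rho,u)$. Then multiply by $1_{|x|\le n}$ and by a smooth cutoff. The cutoff equals one on $\{1/n\le\rho\le n,\ |u|\le n\}$ and is supported in $\{1/(2n)\le\rho\le2n,\ |u|\le2n\}$.

For a small enough mollification radius, $G_n$ is as required in (A2), is Lipschitz in $U$ uniformly in $x$, and satisfies $\rho|G_n|^2\le2(n_0+C_0\eta_*+1/n)$. Hence
$$\int\rho|G_n|^2\,dx\le C\big(1+\mathcal E_n(U)\big). \tag{5.1}$$

### Step 2: the viscous problem

Let $\pi$ be the nearest-point projection onto $\Gamma$, and let $0<\varepsilon\le1$. The equation
$$dU+\partial_xF(\pi U)\,dt=\varepsilon\,\partial_x^2U\,dt+(0,\rho G_n)\,dW,\qquad U(0)=U_0^n,$$
has globally Lipschitz nonlinearities. By the variational theory [LR, Theorem 4.2.4], it has a unique adapted solution with $U-\bar U_n\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T$.

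Mollification in $x$ justifies Itô's formula for $\int\theta\,\eta(U)\,dx$ when $\eta\in C^2$ has bounded Hessian and $\theta\in C_c^\infty$. If $\eta$ and $\nabla\eta$ vanish at $\bar U_n$, then $\theta$ need only be bounded with bounded derivative.

We show that $U$ stays in $\Gamma$. Apply Itô's formula to mollifications of the convex function $\frac12\operatorname{dist}(\cdot,\Gamma)^2$. These vanish near $\bar U_n$ and near the support of the noise. In the limit,
$$\tfrac12\int\operatorname{dist}(U(t),\Gamma)^2\,dx\le-\int_0^t\!\!\int(U-\pi U)\cdot\partial_xF(\pi U).$$
The integrand vanishes a.e. Where $\pi U$ is one of the two corners of $\Gamma$, the derivative is zero a.e. At other boundary points, $U-\pi U$ is parallel to $\nabla w$ or $\nabla z$, which are left eigenvectors of $F'$. The integrand is then a multiple of $\partial_x[w(\pi U)]$ on $\{w(\pi U)=R\}$, or of $\partial_x[z(\pi U)]$ on $\{z(\pi U)=-R\}$. These derivatives vanish a.e. on those level sets. So $U\in\Gamma$.

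The density is now a bounded weak solution of $\rho_t=\partial_x(\varepsilon\rho_x-u\rho)$ with $|u|\le R$ and $\rho(0)\ge d_n$. Aronson's Gaussian lower bound for the fundamental solution [A] gives $\rho\ge c(n,\varepsilon,T)>0$ on $[0,T]$. Thus $U$ stays in a compact subset of $\mathbb H$, and Itô's formula gives (4.1) with
$$r^\psi=-\varepsilon\,\partial_x\eta^\psi(U),\qquad\mu^\psi=\varepsilon\,\nabla^2\eta^\psi(U_x,U_x).$$
By (2.5), $\mu^\psi\ge0$ for convex $\psi$.

### Step 3: the energy

Write $Y\preceq Z^a$ if $\mathbb E[|Y|^p\mid\mathcal F_0]\le C_pZ^{ap}$ for all $p\ge1$, uniformly in $n$. Put
$$D(t)=\varepsilon\int_0^t\!\!\int\rho(k_x^2+u_x^2).$$
Then
$$\mathcal E_n(U(t))+D(t)=\mathcal E_n(U_0^n)+\int_0^t\!\!\int\rho uG_n\,dx\,dW+\tfrac12\int_0^t\!\!\int\rho|G_n|^2 .$$
By (5.1) and Cauchy–Schwarz, the drift and the stochastic integrand are bounded by $C(1+\mathcal E_n)$. The Burkholder–Davis–Gundy and Gronwall inequalities give, also uniformly in $\varepsilon$,
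$$\sup_{t\le L}\mathcal E_n(U(t))+D(L)\preceq Z. \tag{5.2}$$

### Step 4: the choice of viscosity

On $\Gamma$ we have $|r^\psi|\le C_\psi C_n\varepsilon(|\rho_x|+\rho|u_x|)$ for $\psi\in\mathcal C$. Also
$$\|\rho u_x\|_{L^2([0,L]\times\mathbb R)}\le C_n(D(L)/\varepsilon)^{1/2}.$$
To control $\rho_x$, use the identity
$$\partial_t\rho^2+\partial_x(\rho^2u)+\rho^2u_x=\varepsilon\,\partial_x^2\rho^2-2\varepsilon\rho_x^2 .$$
Testing it with a cutoff gives $\varepsilon\|\rho_x\|^2_{L^2(\Omega_L)}\le C_n\big(1+(D(L)/\varepsilon)^{1/2}\big)$ for $L\le n$. Therefore
$$\|r^\psi\|_{L^1(\Omega_L)}\le C_\psi C_n\,\varepsilon^{1/4}(1+D(L)).$$
Let $M_n=1+\max_\Gamma(\rho+\eta_E)$. Choose $\varepsilon=\varepsilon_n$ so small that
$$M_n\|r^\psi\|_{L^1(\Omega_L)}\le C_\psi\,n^{-1}(1+D(L))\qquad\text{for }L\le n. \tag{5.3}$$
Call the resulting solution $U^n$. Conditions (A2) and (A3) hold. It remains to bound $Q$.

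### Step 5: the flux

Following [LPT], we use an odd entropy. Let $(\tilde\eta,\tilde q)$ be generated by $\psi_0-c_ns$, where $c_n=\partial_m\eta^{\psi_0}(\bar U_n)$ is bounded in $n$. Then $\tilde\eta$ and $\nabla\tilde\eta$ vanish at $\bar U_n$.

Since $|\psi_0''|\le1$, (2.5) shows that the functions $\eta_{*,n}\pm\tilde\eta$ are convex. So they lie between $0$ and $2\eta_{*,n}$, and their second derivatives in $m$ are at most $2/\rho$. A nonnegative function on $\mathbb R$ with $f''\le a$ satisfies $f'^2\le2af$. Hence
$$|\tilde\eta|\le\eta_{*,n},\qquad\rho(\partial_m\tilde\eta)^2\le8\eta_{*,n}.$$

Apply Itô's formula to $\int\theta\tilde\eta\,dx$ with $\theta'=\zeta$, where $0\le\zeta\in C_c^\infty$. By (5.1)–(5.3) and the last two bounds,
$$\int_0^L\!\!\int\zeta\,\big(\tilde q(U^n)-\tilde q(\bar U_n)\big)\preceq Z .$$
Lemma 2.1 and $e(\infty)=\infty$ give
$$\tilde q=q^{\psi_0}-c_n(\rho u^2+P)\ge\tfrac12q^{\psi_0}-C(1+\eta_E).$$
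Therefore
$$\iint_{\Omega_L}\rho|u|^3\le2\iint_{\Omega_L}q^{\psi_0}\preceq Z. \tag{5.4}$$

### Step 6: the pressure

Apply Lemma 4.2 with $\psi_1=1$, $\psi_2=\psi_0$, $T=L$ and $\mathsf K'=j_\delta$, so that $|\mathsf K|\le\frac12$. By (5.2)–(5.4), each of $\Lambda$, $\Theta$ and $\|\lambda_i\|$ is $\preceq Z$. So the left side of the lemma is $\preceq Z^2$, uniformly in $\delta$.

The terms containing $r$ are $\preceq Z$ by (5.3). Since $U^n$ is bounded, the other terms converge as $\delta\to0$ to $\iint\zeta^2B(1,\psi_0)$. By (2.4) and Lemma 2.1,
$$B(1,\psi_0)=\rho g^{\psi_0}\ge\tfrac15\rho PV .$$
Fatou's lemma and (5.4) give
$$\iint_{\Omega_L}Q(U^n)\preceq Z^2. \tag{5.5}$$

### Step 7: conclusion

Since $Z<\infty$ a.s., the conditional bounds (5.2) and (5.5) imply (A1). Proposition 4.1 gives a martingale entropy solution with the prescribed initial law.

To prove (1.4), include $Z$ among the variables in the Skorokhod representation. The pairs $(U_0^n,Z)$ converge to $(U_0,Z)$, so the limit of the copies of $Z$ equals $1+\mathcal E(U(0))$ a.s. Multiply the $p$-th moment forms of (5.2) and (5.5) by an arbitrary nonnegative, continuous, compactly supported function of $Z$, and take expectations. Lower semicontinuity and Fatou's lemma then give (1.4). ∎
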